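\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\twocat}[1]{\underline{\mathbf{#1}}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\HO}{\mathrm{HO}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\ddown}[1]{\Delta{\downarrow}#1}
\newcommand{\iso}{\cong}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{A covering theorem for derivators and the completeness of Grothendieck's axioms}
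\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every derivator, strong or not, is on finite diagrams the target of an exact, conservative and essentially surjective morphism from a quasicategory with finite limits and colimits. Hence a large class of theorems about limits and colimits passes automatically from quasicategories to derivators. We also extend the Heller--Cisinski universal property from colimits to arbitrary finite iterations of small limits and colimits. It follows that Grothendieck's four axioms imply every identity between Kan extensions that holds in quasicategories. The covering cannot be replaced by an embedding: we construct a nonzero stable derivator with no nontrivial exact morphism to any quasicategory.
\end{abstract}

\maketitle

\section{Introduction}

A quasicategory $Q$ has a prederivator $\HO(Q)$, the 2-functor $J\mapsto\Ho(Q^J)$. Arlin \cite{arlin} proved that $\HO$ reflects equivalences, and that it is bicategorically fully faithful on small quasicategories when $J$ ranges over all small categories. Renaudin \cite{renaudin} had obtained a similar embedding for combinatorial model categories. The question behind this work is how much of the theory of quasicategories is already visible in ordinary category theory.

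One way to approach that question is to recognize the prederivators that come from quasicategories, as is done in different senses in \cite{fkkr,thesis,kaledin}. All such prederivators are \emph{strong}: their morphisms lift to coherent arrows. Strength, however, is not one of Grothendieck's axioms for a derivator \cite{grothendieck}, and it does not follow from them \cite{lagkas}. So no recognition theorem can explain the relation between quasicategories and derivators in general. Meanwhile, many facts about homotopy limits and colimits have been proved from Grothendieck's axioms one at a time, for instance in \cite{groth,gps}.

We ask instead whether these axioms are \emph{complete}. Does a theorem about limits and colimits in quasicategories have to hold in every derivator? For colimits alone, or limits alone, this is answered by the theorem of Heller \cite{heller} and Cisinski \cite{cisinski} that presheaves of spaces form the free cocompletion among derivators. For the description of homotopy exact squares in these terms, see \cite{gps}. We know of no general result for statements that mix limits with colimits. For abelian categories the analogous problem is solved by the Freyd--Mitchell embedding theorem \cite{freyd}. For derivators we shall see that there is no embedding theorem, but that there is a covering theorem which serves much the same purpose.

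\subsection*{Summary of Results}

Throughout, a derivator is defined on all small categories and is not assumed strong.

\emph{First result:} In Theorem \ref{cover} we construct, for every derivator $\D$, a quasicategory $Q$ with finite limits and colimits and a morphism $\HO(Q)\to\D$ on homotopy finite categories. This morphism preserves left and right Kan extensions, reflects isomorphisms, and is essentially surjective at every shape. Thus any theorem about finite diagrams whose hypotheses say that certain canonical maps are invertible passes from quasicategories to all derivators (Corollary \ref{transfer}). In the stable case, implications between such conditions need only be checked for spectra (Corollary \ref{spectra}). The same theorem shows that the axiom of strength can be eliminated from proofs about diagrams of any small size (Corollary \ref{eliminate}).

\emph{Second result:} In Theorem \ref{free} we prove a two-sided version of the Heller--Cisinski theorem. The object freely generated among derivators by one diagram, under both kinds of Kan extension along functors of bounded size, is a full subprederivator of $\HO(\mc C)$ for a presentable quasicategory $\mc C$. Consequently every identity between iterated limits and colimits, finite or infinite, that holds in presentable quasicategories holds in all derivators (Corollary \ref{identities}).

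\emph{Third result:} In Theorem \ref{noembedding} we exhibit a nonzero stable derivator from which every exact morphism to a quasicategory is trivial. The example also shows that the covering cannot be made faithful, and that equations between morphisms cannot be admitted as hypotheses in Corollary \ref{transfer}.

There are things we do not prove. We do not describe the essential image of $\HO$, which is the problem singled out in \cite{arlin}, and we do not treat derivators defined only on finite categories. For statements that have hypotheses \emph{and} involve infinite limits and colimits, we obtain a transfer from strong derivators but not from quasicategories; see Remark \ref{open}.

The main inputs are the Heller--Cisinski theorem and Joyal's delocalization theorem, which we use as in \cite{arlin}. The device of adjoining limits and colimits in alternation comes from the work of Whitman \cite{whitman} on free lattices and of Joyal \cite{joyal} on free bicomplete categories.

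\emph{Conventions:} ``Small'' and ``large'' refer to two fixed Grothendieck universes. Quasicategories may be large unless called small. We identify a category with its nerve. The letter $\kappa$ denotes a small uncountable regular cardinal, and we fix a small set $\mc K$ of representatives of the isomorphism classes of $\kappa$-small categories. For a small quasicategory $B$, we write $\mc P(B)$ for its quasicategory of presheaves of spaces and $y$ for the Yoneda embedding.

\section{Background on derivators}

A \emph{prederivator} is a 2-functor $\D:\twocat{Cat}^\op\to\twocat{CAT}$ from small to large categories. We write $u^*$ for $\D(u)$. Morphisms are pseudonatural transformations and 2-morphisms are modifications; they form categories $\Hom(\D,\E)$. A morphism is \emph{conservative} if all of its components are. For a small category $A$, the 2-categorical Yoneda lemma gives $\Hom(\HO(A),\D)\simeq\D(A)$. A category is \emph{homotopy finite} if its nerve has finitely many nondegenerate simplices.

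\begin{definition}
A \emph{derivator} is a prederivator satisfying the first four of the following axioms. It is \emph{strong} if it also satisfies the fifth.
\begin{enumerate}[(Der1)]
\item For every small family of categories, $\D(\coprod J_i)\to\prod\D(J_i)$ is an equivalence.
\item A morphism of $\D(J)$ is invertible if its restriction to each object of $J$ is invertible.
\item Every $u^*$ has a left adjoint $u_!$ and a right adjoint $u_*$.
\item For $u:J\to K$ and $k\in K$, the canonical maps from the colimit of $X$ over $u{\downarrow}k$ to $k^*u_!X$, and from $k^*u_*X$ to the limit of $X$ over $k{\downarrow}u$, are invertible.
\item The underlying diagram functor $\D(J\times[1])\to\D(J)^{[1]}$ is full and essentially surjective.
\end{enumerate}
A derivator is \emph{stable} if $\D([0])$ has a zero object and the cartesian and cocartesian squares in $\D([1]\times[1])$ coincide.
\end{definition}

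Every $\HO(Q)$ satisfies (Der1), (Der2) and (Der5), and in (Der5) a morphism can be lifted with prescribed endpoints \cite{arlin}. If $Q$ has the relevant limits and colimits, then the Kan extensions of \cite[\S4.3]{htt} give (Der3) and (Der4). The opposite $J\mapsto\D(J^\op)^\op$ of a derivator is a derivator, so each result below has a dual.

A morphism $F$ \emph{preserves left Kan extensions along $u$} if the mate $u_!F\to Fu_!$ is invertible. It is \emph{cocontinuous} if this holds for all $u$, and we write $\Hom_!$ for the full subcategory of such morphisms. It is \emph{$\kappa$-cocontinuous} if this holds for functors between $\kappa$-small categories. The dual notion is \emph{$\kappa$-continuous}. A morphism is \emph{exact} if it preserves both Kan extensions along functors between homotopy finite categories.

Let $i:J\to J^\triangleright$ be the inclusion into the cone. A cocone $X\in\D(J^\triangleright)$ is \emph{colimiting} if the counit $i_!i^*X\to X$ is invertible. When $J=[0]$, this says that the underlying arrow of $X$ is invertible.

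\begin{definition}
A \emph{formula} $t$ from $A$ to $B$ is a finite composable string of symbols $u^*$, $u_!$ and $u_*$. It defines a functor $t:\D(A)\to\D(B)$ whenever $\D$ has the required adjoints. A \emph{canonical map} $\gamma:t\Rightarrow s$ between two formulas is an expression built, by whiskering and composition, from units, counits, the identifications $(uv)^*=v^*u^*$, and the transformations $\alpha^*$ induced by natural transformations $\alpha$. We call $A$ its \emph{input shape}. A formula or canonical map is \emph{finite}, respectively \emph{$\kappa$-small}, if every category occurring in it is homotopy finite, respectively $\kappa$-small.
\end{definition}

If $F$ preserves the Kan extensions occurring in $t$, it comes with an isomorphism $Ft\iso tF$. By the calculus of mates, these isomorphisms are compatible with canonical maps and with modifications; see \cite[\S2]{groth}.

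We shall use the following two theorems.

\begin{thm}[Heller, Cisinski; see {\cite[\S3]{cisinski}}]\label{HC}
For every small category $I$ and every derivator $\D$, evaluation at $y$ is an equivalence $\Hom_!(\HO(\mc P(I)),\D)\to\D(I)$.
\end{thm}

The theorem does not assume (Der5). It is stated in \cite{cisinski} for the derivator of simplicial presheaves, which is equivalent to $\HO(\mc P(I))$ by \cite[4.2.4.4]{htt}.

For a simplicial set $B$, let $\ddown B$ be its category of simplices and $p_B:\ddown B\to B$ the last-vertex map, which is strictly natural in $B$.

\begin{thm}[Joyal; see \cite{stevenson}]\label{deloc}
For a small quasicategory $B$, the map $p_B$ exhibits $B$ as the $\infty$-localization of $\ddown B$ at the set $\mc L_B$ of arrows preserving the last vertex.
\end{thm}

Finally, we record how directed unions behave.

\begin{lemma}\label{filtered}
Let $P$ be a directed poset, possibly large.
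\begin{enumerate}[(1)]
\item If $\E$ is the levelwise colimit of a strict $P$-indexed diagram of prederivators $\E_\alpha$, then $\Hom(\E,\D)$ is equivalent to the pseudolimit of the categories $\Hom(\E_\alpha,\D)$.
\item For a strict $P$-indexed diagram of quasicategories, $\HO(\colim Q_\alpha)(J)=\colim\HO(Q_\alpha)(J)$ when $J$ is homotopy finite. This holds for every small $J$ if all small subsets of $P$ have upper bounds.
\end{enumerate}
\end{lemma}

\begin{proof}
For a filtered diagram of categories, the functor from the pseudocolimit to the colimit is an equivalence. So $\E$ is levelwise equivalent, hence equivalent, to the levelwise pseudocolimit, which has the universal property in (1). In either case of (2), the functor of maps out of $J\times\Delta^n$ commutes with the colimit, as does $\Ho$.
\end{proof}

\section{The basic construction}

Fix a derivator $\D$. In this section we extend a morphism $\HO(B)\to\D$ to a cocompletion of $B$ in which prescribed cocones become colimits.

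\subsection*{Presheaves and their localizations}

The first lemma is due to Cisinski in the language of model categories; see \cite[\S4]{tabuada}. We include the proof to show that it does not use (Der5).

\begin{lemma}\label{localization}
Let $\mc M$ be presentable and let $L:\mc M\to\mc M_S$ be its localization at a small set $S$ of maps. Composition with $\HO(L)$ identifies $\Hom_!(\HO(\mc M_S),\D)$ with the full subcategory of $\Hom_!(\HO(\mc M),\D)$ on the morphisms that invert $S$.
\end{lemma}

\begin{proof}
Let $r$ be the fully faithful right adjoint of $L$, and $\eta$ the unit. The 2-functor $\HO$ gives an adjunction with invertible counit. So composition with $\HO(L)$ is fully faithful, and its values invert $S$.

Conversely, let $G$ be cocontinuous and invert $S$. The class of maps of $\mc M$ inverted by $G$ has the two-out-of-three property. By cocontinuity and (Der2), it is closed under small colimits in $\mc M^{[1]}$. It is then closed under pushouts, because a pushout of $f$ is the colimit of a span consisting of $f$ and two identities. Thus it is strongly saturated, and contains every component of $\eta$ \cite[5.5.4.15]{htt}. By (Der2), $G\eta$ is invertible, so $G\iso G\circ\HO(r)\circ\HO(L)$. Left Kan extensions in $\mc M_S$ are given by $Lu_!r$, and the mate for $G\circ\HO(r)$ is the composite of isomorphisms
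\[u_!GrY\to Gu_!rY\to GrLu_!rY.\]
Hence $G\circ\HO(r)$ is cocontinuous.
\end{proof}

The next proof adapts Arlin's proof of bicategorical full faithfulness \cite{arlin} to a target that need not be strong.

\begin{prop}\label{presheaves}
For a small quasicategory $B$, restriction along $y$ is an equivalence
\[\rho:\Hom_!(\HO(\mc P(B)),\D)\to\Hom(\HO(B),\D).\]
\end{prop}

\begin{proof}
Let $\D(\ddown B)_{\mc L}$ be the full subcategory of objects whose underlying diagram inverts $\mc L_B$. Evaluation at $p_B$ is a functor
\[\mathrm{ev}:\Hom(\HO(B),\D)\to\D(\ddown B)_{\mc L}.\]
By Theorem \ref{deloc}, $\mc P(B)$ is the localization of $\mc P(\ddown B)$ at $y(\mc L_B)$. So $\mathrm{ev}\circ\rho$ is an equivalence, by Theorem \ref{HC} and Lemma \ref{localization}. Taking $B$ to be a category $J$ and using Theorem \ref{HC} once more, we see that $p_J^*:\D(J)\to\D(\ddown J)$ is fully faithful.

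For a morphism $F:\HO(B)\to\D$ and a diagram $Y:J\to B$, pseudonaturality gives an isomorphism
\begin{equation}\label{comparison}
p_J^*F(Y)\iso F(Y\circ p_J)=F(p_B\circ\ddown Y)\iso(\ddown Y)^*F(p_B).
\end{equation}
For any modification $\Xi$, these isomorphisms identify $p_J^*\Xi_Y$ with $(\ddown Y)^*\Xi_{p_B}$. Thus $\mathrm{ev}$ is faithful. Since $\mathrm{ev}\circ\rho$ is fully faithful, so is $\rho$.

Now let $F$ be given. Choose $F'$ in the image of $\rho$ and an isomorphism $\xi:F'(p_B)\to F(p_B)$. Let $\Xi_Y:F'(Y)\to F(Y)$ be the unique isomorphism such that \eqref{comparison} identifies $p_J^*\Xi_Y$ with $(\ddown Y)^*\xi$. We check that $\Xi$ is a modification.

For $u:K\to J$ we have $p_J\circ\ddown u=u\circ p_K$ and $\ddown{(Yu)}=\ddown Y\circ\ddown u$. By coherence of the pseudonaturality isomorphisms, both $\Xi_{Yu}$ and the map corresponding to $u^*\Xi_Y$ are sent by $p_K^*$ to the map corresponding to $(\ddown u)^*(\ddown Y)^*\xi$. So they are equal, and $\Xi$ is compatible with restriction.

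Next, a morphism $f:Y_0\to Y_1$ of $\Ho(B^J)$ is represented by some $Y:J\times[1]\to B$ with endpoints $Y_0$ and $Y_1$. Since $F$ respects 2-morphisms, $F(f)$ is identified with the underlying arrow of $F(Y)$, and likewise for $F'$. The morphism $\Xi_Y$ commutes with underlying arrows and restricts to $\Xi_{Y_0}$ and $\Xi_{Y_1}$. So $\Xi$ is natural in $f$. Hence $F'\iso F$, and $\rho$ is essentially surjective.
\end{proof}

\subsection*{Adjoining colimits}

Let $B$ be small, and let $\mc R$ be a set of cocones $c:J^\triangleright\to B$ with $J\in\mc K$. They need not be colimit cocones. Write $\mc P_{\mc R}(B)$ for the localization of $\mc P(B)$ at the maps
\begin{equation}\label{assembly}
\colim_J\, y\circ c\to y(c(\infty)),\qquad c\in\mc R,
\end{equation}
where $\infty$ is the cone point. Let $B^+$ be a small model of its full subcategory of $\kappa$-compact objects, and let $j:B\to B^+$ be induced by $y$. We need the following standard facts \cite[\S\S5.3.5, 5.3.6, 5.5.7]{htt}.

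The maps \eqref{assembly} have $\kappa$-compact source and target, so $\mc P_{\mc R}(B)\simeq\Ind_\kappa(B^+)$. The quasicategory $B^+$ has $\kappa$-small colimits, and $j$ sends $\mc R$ to colimit cocones. It is universal with these properties, and so is functorial in the pair $(B,\mc R)$. If $\mc R$ consists of colimit cocones, then representable presheaves are already local. In that case $j$ is fully faithful and preserves all limits that exist in $B$.

We say that $F:\HO(B)\to\D$ \emph{realizes} $\mc R$ if $F(c)$ is colimiting for every $c\in\mc R$.

\begin{prop}\label{step}
Restriction along $j$ is an equivalence from the category of $\kappa$-cocontinuous morphisms $\HO(B^+)\to\D$ to the category of morphisms $\HO(B)\to\D$ that realize $\mc R$.
\end{prop}

\begin{proof}
Let $G:\HO(\mc P(B))\to\D$ be cocontinuous. The counit $i_!i^*(yc)\to yc$ is invertible over $J$ and is the map \eqref{assembly} at $\infty$. By (Der2), $G(yc)$ is therefore colimiting exactly when $G$ inverts \eqref{assembly}. So Proposition \ref{presheaves} and Lemma \ref{localization} identify $\Hom_!(\HO(\mc P_{\mc R}(B)),\D)$ with the category of morphisms out of $\HO(B)$ that realize $\mc R$.

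Apply this also to $B^+$ and the set $\mc R^+$ of all its colimit cocones with shapes in $\mc K$. We have
\[\mc P_{\mc R^+}(B^+)=\Ind_\kappa(B^+)\simeq\mc P_{\mc R}(B).\]
By two-out-of-three, restriction along $j$ is an equivalence from the morphisms realizing $\mc R^+$ to those realizing $\mc R$. A $\kappa$-cocontinuous morphism realizes $\mc R^+$. Conversely, a morphism realizing $\mc R^+$ extends to a cocontinuous morphism on $\Ind_\kappa(B^+)$. It is then $\kappa$-cocontinuous, because $B^+$ is closed under $\kappa$-small colimits in $\Ind_\kappa(B^+)$.
\end{proof}

The uniqueness contained in this proposition lets us pass to large quasicategories.

\begin{cor}\label{largestep}
Let $B$ be any quasicategory, $\mc R$ a set of cocones in $B$ with shapes in $\mc K$, and $F:\HO(B)\to\D$ a morphism realizing $\mc R$. Then there are a quasicategory $B^+$ with $\kappa$-small colimits, a functor $j:B\to B^+$ sending $\mc R$ to colimit cocones, and a $\kappa$-cocontinuous morphism $F^+:\HO(B^+)\to\D$ with $F^+\circ\HO(j)\iso F$. If $B$ is small, we may take $B^+$ small.
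\end{cor}

\begin{proof}
The small case is Proposition \ref{step}. In general, the small simplicial subsets $B_\alpha\subseteq B$ that are quasicategories form a poset in which every small subset has an upper bound, and their union is $B$. Let $\mc R_\alpha$ consist of the cocones of $\mc R$ lying in $B_\alpha$. We obtain a diagram of functors $B_\alpha\to B_\alpha^+$. After passing to a levelwise equivalent diagram we may assume it is strict \cite[4.2.4.4]{htt}. Put $B^+=\colim B_\alpha^+$. This colimit is $\kappa$-filtered, so $B^+$ has $\kappa$-small colimits and each $B_\alpha^+\to B^+$ preserves them \cite[5.5.7.11]{htt}.

The equivalences of Proposition \ref{step} are restriction functors, so they are natural in $\alpha$ and induce an equivalence of pseudolimits. The restrictions of $F$ to the $B_\alpha$ therefore lift to a compatible family of $\kappa$-cocontinuous morphisms $\HO(B_\alpha^+)\to\D$. By Lemma \ref{filtered}, this family defines $F^+$, and $F^+\circ\HO(j)\iso F$. Every small diagram in $B^+$ comes from some $B_\alpha^+$, so $F^+$ is $\kappa$-cocontinuous.
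\end{proof}

\section{Covering a derivator by a quasicategory}

We can now prove the main theorem.

\begin{thm}\label{cover}
For every derivator $\D$ and every $\kappa$ there are a sequence of quasicategories $Q_0\to Q_1\to\cdots$ and a morphism
\[F:\E=\colim_n\HO(Q_n)\to\D\]
with the following properties.
\begin{enumerate}[(1)]
\item $\E$ satisfies \textup{(Der2)} and \textup{(Der5)}, satisfies \textup{(Der1)} for finite families, and satisfies \textup{(Der3)} and \textup{(Der4)} for functors between $\kappa$-small categories.
\item $F$ is conservative, $\kappa$-continuous and $\kappa$-cocontinuous, and $F_J$ is essentially surjective for every $\kappa$-small $J$.
\item $Q=\colim Q_n$ has finite limits and colimits, and $\HO(Q)$ coincides with $\E$ on homotopy finite categories.
\end{enumerate}
In particular, on homotopy finite categories there is an exact, conservative and levelwise essentially surjective morphism $\HO(Q)\to\D$. If we ask only that a given small set of diagrams lie in the essential image, then the $Q_n$ may be taken small.
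\end{thm}

We derive some consequences before giving the proof. Say that a prederivator \emph{obeys} a canonical map $\gamma$ if $\gamma_X$ is invertible for every $X$. For example, being pointed or stable amounts to obeying certain finite canonical maps.

\begin{cor}\label{transfer}
Let $\mc G$ be a set of finite canonical maps. Consider an assertion about diagrams $X$ of a fixed homotopy finite shape in which
\begin{itemize}
\item each hypothesis says that a finite canonical map is invertible at $X$, or that it is not;
\item the conclusion is of the same form, or says that two finite canonical maps agree at $X$, or says that $t(X)\iso s(X)$ for two finite formulas $t$ and $s$.
\end{itemize}
If the assertion holds in every quasicategory with finite limits and colimits that obeys $\mc G$, then it holds in every derivator that obeys $\mc G$.
\end{cor}

\begin{proof}
Let $\D$ obey $\mc G$, and take $F:\HO(Q)\to\D$ as in the theorem. Since $F$ is exact and conservative, a finite canonical map is invertible at a diagram $Y$ in $Q$ if and only if it is invertible at $F(Y)$. So $Q$ obeys $\mc G$. If $X$ satisfies the hypotheses, choose $Y$ with $F(Y)\iso X$. Then $Y$ satisfies the hypotheses, hence the conclusion, and $F$ carries the conclusion to $X$.
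\end{proof}

As an illustration, let $\D$ be pointed, with $\Sigma\dashv\Omega$ an adjoint equivalence. Then $Q$ has the same properties, so $Q$ is stable by \cite[1.4.2.27]{ha}, and therefore $\D$ is stable. This recovers a theorem of \cite{gps} with no computation in $\D$.

\begin{cor}\label{spectra}
Let $\Gamma$ be a set of finite canonical maps and $\gamma$ another, all with input shape $A$. Suppose that $\gamma$ is invertible at every $A$-shaped diagram of spectra at which all members of $\Gamma$ are invertible. Then the same is true in every stable derivator.
\end{cor}

\begin{proof}
Given $X\in\D(A)$, choose a small $Q$ as in the theorem and a diagram $Y$ in $Q$ with $F(Y)\iso X$. Then $Q$ is stable. The mapping spectrum functors out of the objects of $Q$ are exact and jointly conservative. So a finite canonical map is invertible at $X$ if and only if it is invertible at each of the diagrams of spectra obtained from $Y$.
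\end{proof}

\begin{cor}\label{eliminate}
Consider an assertion as in Corollary \ref{transfer}, but allow $\kappa$-small shapes, formulas and canonical maps. If it holds in every prederivator that obeys $\mc G$ and has the properties in Theorem \ref{cover}(1), then it holds in every derivator that obeys $\mc G$.
\end{cor}

\begin{proof}
Repeat the proof of Corollary \ref{transfer} with $\E$ in place of $\HO(Q)$.
\end{proof}

Thus, in proving such an assertion from (Der2)--(Der4) and the finite form of (Der1), one may assume (Der5) at no cost.

The proof of the theorem has three steps. We first adjoin colimits and limits in alternation, each time imposing every cocone or cone that $\D$ regards as universal. We then show that the colimits destroyed at one stage are restored at the next, and dually. Finally we pass to the union.

\begin{proof}[Proof of Theorem \ref{cover}]
\emph{Step 1.} Let $Q_0$ be the disjoint union of one copy of $J$ for each pair $(J,X)$ with $J\in\mc K$ and $X\in\D(J)$. By (Der1), the Yoneda lemma and Lemma \ref{filtered}, there is a morphism $F_0:\HO(Q_0)\to\D$ which sends the inclusion of the summand $(J,X)$ to an object isomorphic to $X$. For the last assertion of the theorem, use only the pairs in the given set; then $Q_0$, and every $Q_n$ below, is small.

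Suppose $F_n:\HO(Q_n)\to\D$ has been constructed. If $n$ is even, let $\mc R_n$ be the set of \emph{all} cocones $c$ in $Q_n$, with shapes in $\mc K$, such that $F_n(c)$ is colimiting. Corollary \ref{largestep} provides
\[j_n:Q_n\to Q_{n+1},\qquad F_{n+1}:\HO(Q_{n+1})\to\D,\qquad F_{n+1}\circ\HO(j_n)\iso F_n.\]
If $n$ is odd, apply the dual of the corollary to the set of all cones, with shapes in $\mc K$, whose image under $F_n$ is limiting. By Lemma \ref{filtered}, the $F_n$ assemble into a morphism $F:\E\to\D$. The required essential surjectivity holds already for $F_0$.

\emph{Step 2.} Let $m$ be odd. Then $Q_m$ has $\kappa$-small colimits and $F_m$ is $\kappa$-cocontinuous. We claim that $j_{m+1}j_m:Q_m\to Q_{m+2}$ preserves these colimits, although $j_m$ need not. Let $c$ be a colimit cocone in $Q_m$ with shape in $\mc K$. Then
\[F_{m+1}(j_mc)\iso F_m(c)\]
is colimiting. So $j_mc$ belongs to $\mc R_{m+1}$, and $j_{m+1}j_mc$ is a colimit cocone, as claimed. Dually, for even $m>0$, the quasicategory $Q_m$ has $\kappa$-small limits, and both $F_m$ and $Q_m\to Q_{m+2}$ preserve them.

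We also note that if $F_n$ inverts an arrow $w$ of $Q_n$, then $j_n(w)$ is an equivalence. Indeed, $w$ is then one of the cocones, or cones, over $[0]$ that were imposed at stage $n$.

\emph{Step 3.} The odd indices are cofinal, so $\E$ is the colimit of the $\HO(Q_m)$ with $m$ odd. Let $u:J\to K$ be a functor between $\kappa$-small categories, and let $Y\in\HO(Q_m)(J)$. The pointwise Kan extension $u_!Y$ exists in $Q_m$. By Step 2, its unit $Y\to u^*u_!Y$ remains a universal arrow to $u^*$ at every later odd stage. It is therefore a universal arrow in $\E$. So $u^*$ has a left adjoint on $\E$. That this adjoint satisfies (Der4), and that $F$ preserves it, can be checked at stage $m$, where both are true. The even indices give the same conclusions for right adjoints.

Let $f$ be a morphism of $\HO(Q_n)(J)$, for any small $J$, and suppose $F_n$ inverts every component of $f$. By Step 2, $j_n$ inverts all of these components, so $f$ becomes invertible in $\HO(Q_{n+1})(J)$. This proves both that $F$ is conservative and that $\E$ satisfies (Der2). The axiom (Der5) and the finite case of (Der1) hold for each $\HO(Q_n)$ and pass to filtered colimits. This completes (1) and (2).

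Lastly, $Q$ is a filtered colimit of quasicategories with finite colimits along functors preserving them, namely the odd stages. So it has finite colimits \cite[5.5.7.11]{htt}. By the even stages it has finite limits. Lemma \ref{filtered}(2) gives the rest of (3).
\end{proof}

\section{The free bicompletion}

The quasicategory $Q$ above need not have infinite limits or colimits, since the transition functors may keep enlarging its mapping spaces. If we impose no relations coming from $\D$, the transition functors become fully faithful and this difficulty disappears.

\begin{thm}\label{free}
For every small category $A$ and every $\kappa$ there are a presentable quasicategory $\mc C$, a full subprederivator $\F\subseteq\HO(\mc C)$ and a diagram $U\in\F(A)$ with the following properties.
\begin{enumerate}[(1)]
\item $\F$ is closed under left and right Kan extensions along functors between $\kappa$-small categories.
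\item For every derivator $\D$, evaluation at $U$ is an equivalence from the category of morphisms $\F\to\D$ that are both $\kappa$-continuous and $\kappa$-cocontinuous to the category $\D(A)$.
\end{enumerate}
\end{thm}

Again we begin with the consequence. No finiteness is assumed in it.

\begin{cor}\label{identities}
Let $t$ and $s$ be formulas from $A$ to $B$.
\begin{enumerate}[(1)]
\item If $t(X)\iso s(X)$ for every $A$-shaped diagram $X$ in every presentable quasicategory, then the functors $t,s:\D(A)\to\D(B)$ are naturally isomorphic for every derivator $\D$.
\item If a canonical map $t\Rightarrow s$ is invertible, or if two such maps are equal, in every presentable quasicategory, then the same holds in every derivator.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $\kappa$ so that all the data are $\kappa$-small. The objects $t(U)$ and $s(U)$, computed in $\mc C$, lie in the full subcategory $\F(B)$. Let $X\mapsto F_X$ be an inverse to the equivalence in the theorem. An isomorphism $\theta:t(U)\to s(U)$ gives isomorphisms
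\[t(X)\iso F_X(t(U))\xrightarrow{F_X(\theta)}F_X(s(U))\iso s(X).\]
These are natural in $X$, because a morphism $X\to X'$ induces a modification $F_X\to F_{X'}$. This proves (1). For (2), the value of a canonical map at $X$ is identified with the image under $F_X$ of its value at $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Put $\Lambda_0=A$. For $n$ even, let $j_n:\Lambda_n\to\Lambda_{n+1}=\Lambda_n^+$ be the construction of Section 3, taken with respect to the set $\mc R_n$ of images of the colimit cocones of $\Lambda_{n-1}$ with shapes in $\mc K$. For $n$ odd, use the dual construction and the images of the limit cones of $\Lambda_{n-1}$. For $n=0$ and $n=1$, take $\mc R_n$ to be empty.

We claim that $j_n$ is fully faithful, and that it preserves all limits that exist if $n$ is even and all colimits that exist if $n$ is odd. This is clear for $n\leq1$. If $n\geq 2$ is even, then by induction $j_{n-1}$ preserves colimits. So $\mc R_n$ consists of colimit cocones, and the claim is one of the facts recalled before Proposition \ref{step}. The odd case is dual.

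Let $m$ be odd. A $\kappa$-small colimit in $\Lambda_m$ is preserved by $j_m$, by the claim, and is then preserved by $j_{m+1}$, by construction. So it remains a colimit at all later stages. The functors $j_n$ are fully faithful, so it is also a colimit in $\Lambda=\colim\Lambda_n$. Likewise, the $\kappa$-small limits of $\Lambda_m$, for even $m>0$, are limits in $\Lambda$.

Let $\mc R$ be the set of colimit cocones in $\Lambda$ obtained in this way, and put $\mc C=\mc P_{\mc R}(\Lambda)$. The Yoneda embedding $\Lambda\to\mc C$ is fully faithful, and it preserves these colimits and all limits that exist. So $\colim\HO(\Lambda_n)$ is equivalent to the full subprederivator $\F\subseteq\HO(\mc C)$ of diagrams that factor, up to equivalence, through some $\Lambda_n$. A left Kan extension of such a diagram can be computed at a later odd stage, and a right Kan extension at a later even stage. This proves (1). Let $U$ be the composite $A=\Lambda_0\to\mc C$.

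Let $\mc H_n\subseteq\Hom(\HO(\Lambda_n),\D)$ be the full subcategory of morphisms whose restriction to $\Lambda_m$ is $\kappa$-cocontinuous for every odd $m\leq n$ and $\kappa$-continuous for every even $m$ with $0<m\leq n$. By Lemma \ref{filtered}, the category of morphisms in (2) is the pseudolimit of the $\mc H_n$. Every object of $\mc H_n$ realizes $\mc R_n$. Hence Proposition \ref{step}, or its dual, shows that $\mc H_{n+1}\to\mc H_n$ is an equivalence. The pseudolimit is therefore equivalent to $\mc H_0\simeq\D(A)$.
\end{proof}

\section{Limits to a stronger result}

By analogy with the Freyd--Mitchell theorem, one might hope for a faithful morphism \emph{from} a derivator to a quasicategory. This fails completely. The next theorem is a counterpart for derivators of the triangulated categories of Muro, Schwede and Strickland \cite{mss}, which admit no nontrivial exact functors to the homotopy category of a stable model category. The construction is different.

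\begin{thm}\label{noembedding}
There is a nonzero stable derivator $\D$ with the following properties.
\begin{enumerate}[(1)]
\item Every object of $\D([0])$ is the middle term of a coherent cofiber sequence in which both maps are zero.
\item Let $R$ be any quasicategory. A morphism $\D\to\HO(R)$ that preserves initial objects and pushout squares sends every object of $\D([0])$ to an initial object.
\item No morphism $\HO(Q)\to\D$ as in Theorem \ref{cover} is faithful.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k=\mathbb F_3$, and let $\mc C$ be the stable module quasicategory of the group algebra $kC_3=k[x]/(x^3)$. It is presentable, stable and symmetric monoidal, with unit $k$ \cite{mathew}. The graded endomorphism ring of $k$ is the Tate cohomology ring
\[k[e,t^{\pm1}]/(e^2),\qquad |e|=1,\quad|t|=2.\]
We have $\Sigma k\simeq k[x]/(x^2)$. So the exact sequence $0\to k\to k[x]/(x^2)\to k\to0$ gives a cofiber sequence
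\begin{equation}\label{cofiber}
k\to\Sigma k\to k.
\end{equation}
Both maps have odd degree, and hence are multiples of $e$.

In $\Ho(\mc C^J)$, let $\mc I(X,Y)$ be the set of maps that factor through $e\otimes Z:Z\to\Sigma k\otimes Z$ for some $Z$. By naturality, and because $\Sigma k$ is invertible, these are exactly the maps $\varphi\circ(e\otimes X)$. They are also exactly the maps $(e\otimes Y')\circ\psi$, where $Y\iso\Sigma k\otimes Y'$. Thus $\mc I$ is an ideal, and $\mc I^2=0$ because $e^2=0$. Restriction functors commute with tensoring by $e$, so they preserve $\mc I$. We may therefore define a prederivator by
\[\D(J)=\Ho(\mc C^J)/\mc I.\]
The quotient morphism $\HO(\mc C)\to\D$ is full and bijective on objects. It is conservative, as $\mc I$ is nilpotent. In particular $\D$ is nonzero and satisfies (Der2). It satisfies (Der1), because the first description shows that the ideal for $\coprod J_i$ is the product of the ideals for the $J_i$.

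The first description also shows that the adjunction bijection for $u^*\dashv u_*$ carries $\mc I(u^*X,Y)$ onto $\mc I(X,u_*Y)$. The second shows the same for $u_!\dashv u^*$. So both adjunctions descend to $\D$, together with their units and counits. This gives (Der3) and (Der4), and shows that the quotient morphism preserves Kan extensions. Since it is also conservative and bijective on objects, $\D$ is stable. Tensoring \eqref{cofiber} with $\Sigma^{-1}Y$ gives a cofiber sequence with middle term $Y$ and with both maps in $\mc I$. This proves (1).

For (2), apply the given morphism to a cofiber sequence as in (1). We obtain a pushout square in $R$ which exhibits an object $Z$ as the pushout of $\varnothing\leftarrow X\xrightarrow{f}Y$, where $\varnothing$ is initial. In $\Ho(R)$, the map $f$ is the composite $X\to\varnothing\to Y$, and the map $g:Y\to Z$ also factors through $\varnothing$. A pushout in $R$ is a weak pushout in $\Ho(R)$. So the identity of $Y$ and the map $\varnothing\to Y$ induce a map $r:Z\to Y$ with $rg=\mathrm{id}_Y$. Then $Y$ is a retract of $\varnothing$, and so is initial.

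For (3), take a cofiber sequence as in (1) with nonzero middle term, and lift its square to $Q$. By exactness and conservativity, $Q$ is stable and the lift is a cofiber sequence with nonzero middle term. If the morphism were faithful, both maps of the lift would be zero. The preceding paragraph shows that this is impossible.
\end{proof}

In a stable quasicategory, the middle term of a cofiber sequence of two zero maps vanishes. Part (1) thus shows that Corollary \ref{transfer} becomes false if equations between morphisms are allowed among the hypotheses. Equations may be conclusions, and invertibility may be either a hypothesis or a conclusion.

\begin{remark}\label{open}
One case is left undecided. Corollary \ref{transfer} allows hypotheses but only finite shapes, while Corollary \ref{identities} allows all small shapes but no hypotheses. To deduce a common generalization by our method, one would continue the sequence $Q_n$ of Theorem \ref{cover} transfinitely. This requires extending $F$ from $\colim\HO(Q_n)$ to $\HO(\colim Q_n)$ on infinite shapes, and we do not know whether that is possible in a derivator that is not strong.
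\end{remark}

\end{document}
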